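# Stein traces do not determine Legendrian knots within a knot type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every admissible pair of classical invariants and every $N$, we construct $N$ distinct Legendrian knots in $(S^3,\xi_{st})$ that are smoothly isotopic, have these invariants, have equivalent Stein traces, and have contactomorphic contact $(+1)$-surgeries. This answers a question of Casals, Etnyre and Kegel and disproves one of their conjectures. We also construct infinite families of Legendrian knots with a common Stein trace for every pair $(\mathrm{tb},\mathrm{rot})=(4a+1,2b)$ with $a+b$ odd. Infinite families were previously known only for $(\mathrm{tb},\mathrm{rot})=(1,0)$.

## 1. Introduction

The *Stein trace* $W_L$ of a Legendrian knot $L\subset(S^3,\xi_{st})$ is obtained by attaching a Weinstein 2-handle to $B^4$ along $L$. We write $L(\pm1)$ for the contact $(\pm1)$-surgery, so $\partial W_L=L(-1)$. Recall that $\mathrm{tb}(L)+\mathrm{rot}(L)$ is always odd.

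We write $X\simeq X'$ if two Weinstein domains are deformation equivalent, that is, Weinstein homotopic after a diffeomorphism. By [CE] this is the same as Stein deformation equivalence. It implies equivalence in the sense of [CEK].

### Previous results

**Theorem (Casals–Etnyre–Kegel [CEK, Theorem 1.2]).**

1. *There are infinitely many Legendrian knots with $(\mathrm{tb},\mathrm{rot})=(1,0)$ and equivalent Stein traces.*
2. *For each integer $m$ there are two non-isotopic Legendrian knots with $\mathrm{tb}=m$ and equivalent Stein traces.*

They remark that the rotation number in (2) can also be prescribed. All their examples are distinguished by smooth knot type. They therefore ask whether distinct Legendrian knots with the same knot type and classical invariants can have equivalent Stein traces, or even contactomorphic Legendrian surgeries [CEK, Question 5.1]. They also conjecture that $L(-1)$ and $L(+1)$ together determine $L$ [CEK, Conjecture 5.2].

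To our knowledge, this theorem has not been improved and both problems have remained open. The closest results are the following.

- Etnyre [Et] showed that $L(+1)$ alone does not determine $L$. Lazarev [La] proved the higher-dimensional analogue of a positive answer to the question.
- Nakamura [Na] used contact annulus twists to find infinitely many knots with the same Legendrian surgery and non-diffeomorphic traces.
- Negative contact surgeries do distinguish certain Legendrian twist knots with equal classical invariants [BEE, WZ]. Li and Zhang [LZ] showed that smooth characterizing slopes are contact characterizing for knots determined by their classical invariants.
- Smoothly, every framing admits infinitely many knots with a common trace [AJLO]. That construction does not supply Legendrian representatives with the required tb.

### New results

**Theorem A.** *Let $a,b$ be integers with $a+b$ odd, and let $N\ge2$. There are Legendrian knots $L_1,\dots,L_N\subset(S^3,\xi_{st})$ with $(\mathrm{tb},\mathrm{rot})=(a,b)$ such that:*

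1. *they are smoothly isotopic as oriented knots, and they maximize tb in their knot type;*
2. *no two are Legendrian isotopic, even as unoriented knots;*
3. *$W_{L_1}\simeq\dots\simeq W_{L_N}$, so in particular the $L_j(-1)$ are all contactomorphic;*
4. *the $L_j(+1)$ are all contactomorphic.*

Thus Question 5.1 of [CEK] has a positive answer, and Conjecture 5.2 fails for every value of the classical invariants. One cannot replace $N$ by $\infty$, because a knot type has only finitely many Legendrian representatives with a given tb [CGH].

**Theorem B.** *Let $a,b$ be integers with $a+b$ odd. There are infinitely many Legendrian knots in $(S^3,\xi_{st})$, of pairwise distinct smooth types, that have $(\mathrm{tb},\mathrm{rot})=(4a+1,2b)$ and equivalent Stein traces.*

So infinite families exist with tb arbitrarily large or arbitrarily negative, and with $|\mathrm{rot}|$ arbitrarily large. We do not know whether they exist for pairs other than these and $(1,0)$. The knots in Theorem A are composite, and we leave open whether prime examples exist.

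**Sources of ideas.** Theorem A uses a Legendrian version of an exchange identity for dualizable patterns. Such patterns were introduced by Brakes [Br] and studied in [MP] and, in the Legendrian setting, in [CEK]. The smooth identity appears in [DKLT, Theorem 18]. Distinguishing connected sums by the rotation numbers of their summands is an idea of Etnyre and Honda [EH2]. The smooth mechanism behind Theorem B is Teragaito's non-orientable variant [Te] of Osoinach's annulus twist [Os]. We realize it by a Reeb flow, which gives the equivalence of traces.

## 2. Preliminaries

Contactomorphisms preserve coorientations. If $X$ is a Weinstein domain and $\Lambda\subset\partial X$ is a Legendrian link, $X[\Lambda]$ denotes the result of attaching Weinstein handles along $\Lambda$. Its deformation class depends only on the Legendrian isotopy class of $\Lambda$. Connected sums with knots from $S^3$ are taken in small Darboux balls. Both $\mathrm{tb}+1$ and $\mathrm{rot}$ are additive under connected sum.

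We use three standard facts.

**(F1)** If $\partial X$ is diffeomorphic to $S^3$, then $X\simeq B^4$ [CE, Theorem 16.6]. Every contactomorphism of $(S^3,\xi_{st})$ is contact isotopic to the identity [El2]. Hence a Legendrian knot $\Lambda\subset\partial X$ determines a Legendrian knot $L\subset S^3$ up to isotopy, and $X[\Lambda]\simeq W_L$.

**(F2)** Call a knot in $S^1\times S^2$ a *core* if it is isotopic to $S^1\times\{pt\}$. Every integer surgery on a core gives $S^3$. If $G$ is a core, so is $G\#J$, by the light bulb trick. If $B$ is a knot in the solid torus exterior $U$ of $G$, then integer surgery on $G\#J$ turns $B$ into a satellite with companion $J$ and pattern $B\subset U$. The twisting is determined by the surgery framing.

**(F3)** The first Chern class of a Weinstein handlebody is represented by the rotation numbers of the attaching circles [Go]. In particular, the oriented generator of $H_2(W_L)$ has square $\mathrm{tb}(L)-1$, and $c_1$ evaluates on it as $\mathrm{rot}(L)$.

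Both theorems need a computation for band sums of the Hopf link. A *spanning arc* in its exterior $T^2\times I$ is an arc joining the two boundary tori. A generic homotopy of spanning arcs has finitely many self-crossings, and at each one the arc contains a closed loop.

**Lemma 2.1.** *Let $l$ be an oriented Hopf link, and take a generic homotopy from a vertical spanning arc $\eta_0$ to a spanning arc $\eta$. Let $n_1,\dots,n_k$ be the linking numbers with $l$ of the loops at its self-crossings. Suppose $d=\max|n_j|$ is positive and is attained for exactly one $j$. Then every oriented band sum $K$ of the components of $l$ along $\eta$, however twisted, has Alexander polynomial of span $2d+2$.*

*Proof.* The band sums along $\eta_0$ are twist knots. For either orientation of $l$, one of them is an unknot $K_0$. Adding a full twist to its band gives a trefoil or a figure-eight knot, according to the sign of the twist. Let $c$ be a small circle around this band, and let $e_0$ be a small meridian of $c$.

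By isotopy extension, $\eta$ is isotopic to an arc obtained from $\eta_0$ by $k$ disjoint finger moves. Each pushes the arc through itself once, along a loop freely homotopic to the corresponding given loop. We may assume that the fingers start and end on a short subarc parallel to an arc of $e_0$. Perform the finger moves on $e_0$ instead, away from $K_0$ and the disc bounded by $c$, and call the result $e$.

Do $0$-surgery on $c$ and an integer surgery on $e$. Slide both edges of the band over $e$, then cancel $c$ against $e$. This shows that the surgered manifold is $S^3$ and that $K_0$ becomes a band sum along $\eta$. The framing of $e$ controls the number of full twists, so we may choose it to obtain $K$.

Both $c$ and $e$ lift to the infinite cyclic cover of $S^3\setminus K_0$. Their equivariant linking matrix presents the Alexander module of $K$ [Ro, Chapter 7]. For suitable lifts and orientations, this matrix is
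$$
\begin{pmatrix}\kappa&1\\1&\nu\end{pmatrix},\qquad
\nu=n_0+\sum_{j=1}^k\pm\,(t^{n_j}+t^{-n_j}),\quad n_0\in\mathbb Z .
$$
Indeed, the finger moves do not affect the off-diagonal entries, and the $j$-th one changes $\nu$ by the displayed term, up to a constant.

Surgery on $c$ alone with coefficient $+1$ gives a trefoil or figure-eight knot with normalized Alexander polynomial $1+\kappa$. Hence $\kappa=\pm(t-2+t^{-1})$. The lemma follows from $\Delta_K\doteq1-\kappa\nu$. ∎

## 3. Proof of Theorem A

### 3.1. Lagrangian fillings

Call a Legendrian link $\Lambda\subset\partial X$ *fillable in $X$* if the completion of $X$ contains a properly embedded Lagrangian surface, possibly non-orientable, with two properties. It is the cylinder over $\Lambda$ outside a compact set, and the Liouville form has a compactly supported primitive on it. For links in $S^3$ we take $X=B^4$.

**(L1)** Fillability is preserved by Legendrian isotopies and by deformations of $X$ [CE, Proposition 11.8].

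**(L2)** If $\Lambda\sqcup\Lambda'$ is fillable in $X$, then $\Lambda'$ is fillable in $X[\Lambda]$. To see this, cap off the filling with the cores of the handles, on which the Liouville form vanishes.

**(L3)** Fillability is preserved by adding a fillable link in a disjoint Darboux ball, since its filling can be placed in the cylindrical end. It is also preserved by Legendrian ambient surgery along a Legendrian arc [DR, EHK], which is smoothly a band move along that arc. In particular, it is preserved by connected sum with a fillable link.

**(L4)** The maximal-tb Hopf link and right-handed trefoil are fillable [EHK]. For every odd $p\ge3$, the torus knot $T(-p,2)$ has a fillable representative [CCRSY, Theorem 1.5].

**(L5)** A fillable knot in $S^3$ has a normal ruling, and therefore maximizes tb in its knot type [CCRSY, §§3.1–3.2].

### 3.2. A fillable pair of cores

In this section $X=S^1\times B^3$, with its standard Liouville form
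$$x_1\,d\theta+\tfrac12(x_2\,dx_3-x_3\,dx_2).$$

**Lemma 3.1.** *There is an oriented Legendrian link $G\sqcup B\subset\partial X$ such that:*

1. *$G$ and $B$ are cores, and $[G]+[B]=0$ in $H_1(X)$;*
2. *$G\sqcup B$ is fillable in $X$;*
3. *no meridian disc of the exterior $U$ of $G$ meets $B$ transversely in a single point.*

*Proof.* The Liouville form vanishes on the annulus $\{x_1=x_3=0\}$. Its oriented boundary $G\sqcup B_0$ is therefore fillable, and $B_0$ is the central circle of $U$. Let $m$ be a small Legendrian meridian of $B_0$, obtained by connected sum with the Hopf link. By (L3) and (L4), the link $G\sqcup B_0\sqcup m$ is fillable.

Choose a concentric solid torus $U'\subset\operatorname{int}U$ with $m$ a meridian on $\partial U'$. Let $\eta_0$ be a radial arc from $B_0$ to $m$. Form $\eta$ by pushing a finger of $\eta_0$ once along the length of $U'$, inside $U'\setminus B_0$, and then through $\eta_0$. Isotope $\eta$ to a Legendrian arc, and let $B$ be the result of ambient surgery on $B_0\sqcup m$ along it. Orient $B$ like $B_0$.

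Property (2) follows from (L3). The curve $m$ bounds a disc in $\partial X\setminus\operatorname{int}U'$, so $B$ is smoothly isotopic to $B_0$ in $\partial X$. This gives (1).

For (3), embed $U$ in $S^3$ as an unknotted solid torus with $n$ twists, and let $B^{(n)}$ be the image of $B$. Then $B_0\sqcup m$ becomes a Hopf link and $\eta_0$ becomes a vertical arc. The loop of the finger has linking number $n+n_1$ with this Hopf link, for a constant $n_1$. By Lemma 2.1, the span of $\Delta_{B^{(n)}}$ tends to infinity with $n$. If (3) failed, the knot type of $B^{(n)}$ would be independent of $n$. ∎

Let $M$ and $J$ be oriented Legendrian knots in $S^3$. By (F1) and (F2), we can define Legendrian knots in $S^3$ as follows:

- $P(M)$ is the knot determined by $B\subset\partial X[G\#M]$;
- $P^*(J)$ is the knot determined by $G\subset\partial X[B\#J]$.

**Proposition 3.2.**

1. *The knots $P(M)\#J$ and $P^*(J)\#M$ have equivalent Stein traces and the same tb and rot.*
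2. *The oriented knot type and tb of $P(M)$ depend only on those of $M$. The same holds for $P^*$.*
3. *Both $P$ and $P^*$ take fillable knots to fillable knots.*

*Proof.* Put $W=X[(G\#M)\sqcup(B\#J)]$. Attach the handle along $G\#M$ first. Since connected sum is local, the remaining attaching circle is $P(M)\#J$. So $W\simeq W_{P(M)\#J}$ by (F1). The other order gives $W\simeq W_{P^*(J)\#M}$. In both descriptions, the oriented generator of $H_2(W)$ is the class running once positively over both handles. Now (F3) gives (1).

The oriented framed link $(G\#M)\sqcup B$ depends smoothly only on the oriented knot type and tb of $M$, and similarly for $G\sqcup(B\#J)$. This gives (2). Statement (3) follows from Lemma 3.1(2) and (L1)–(L3). ∎

**Lemma 3.3.** *There is an odd $p\ge3$ such that $T(-p,2)$ is not a prime summand of $P(M)$ for any smoothly nontrivial $M$.*

*Proof.* Choose $p$ so that $\mathcal T=T(-p,2)$ is not a summand of the fixed knot $B^{(0)}$. By (F2), $P(M)$ is a satellite of $M$ with pattern $B\subset U$ of winding number $\pm1$. Thus $S=\partial U$ is incompressible in the exterior of $P(M)$. Lemma 3.1(3) implies:

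$(*)$ No annulus in $U\setminus\nu B$ joins a meridian of $B$ to $S$.

In particular, $S$ is not boundary-parallel, so $P(M)\ne\mathcal T$.

Suppose that a meridional decomposing annulus $A$ cuts off a copy $E_{\mathcal T}$ of the exterior of $\mathcal T$. Isotope $S$ to meet $A$ minimally. All intersection curves are then essential in $A$, and an outermost one would contradict $(*)$. So $S\cap A=\emptyset$.

If $S\subset E_{\mathcal T}$, then $S$ is boundary-parallel there, because torus knot exteriors are atoroidal. This again contradicts $(*)$. Hence $E_{\mathcal T}\subset U$, so a ball in $U$ meets $B$ in an arc knotted as $\mathcal T$. Then $\mathcal T$ is a summand of $B^{(0)}$, a contradiction. ∎

Fix such a $p$ and a fillable representative $T$ of $T(-p,2)$. By (L5) and the classification in [EH1], we have $\mathrm{tb}(T)=-2p$ and $|\mathrm{rot}(T)|\le p-2$. The number $r=\mathrm{rot}(T)$ is odd, hence nonzero. The Seifert genus $g$ of $T$ satisfies $2g=p-1$.

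### 3.3. Contact $(+1)$-surgeries

For the standard unknot $Q$, the next lemma is due to Lisca and Stipsicz [LS]. The proof adapts a Bennequin-type argument of Conway [Co].

**Lemma 3.4.** *For every Legendrian knot $Q$, the manifold $(T\#Q)(+1)$ is overtwisted.*

*Proof.* Let $m$ be a standard Legendrian meridian of $T$, with $\mathrm{tb}(m)=-1$, inside a standard neighbourhood $\nu T$. The exterior of $m$ is a standard solid torus in which $T$ is the connected sum of the Legendrian central circle with $T$. Thus $(S^3\setminus\nu m,T)\cong(\nu Q,T\#Q)$. It therefore suffices to show that $T(+1)\setminus\nu m$ is overtwisted.

Let $\mu$ and $\lambda$ be the meridian and contact longitude of $T$. The surgery turns $\nu T$ into a tight solid torus $N^*$ with meridian $\mu^*=\lambda+\mu$ and two dividing curves of class $\lambda$. The knot $m$ is smoothly the central circle of $N^*$. Its old Seifert framing is the longitude $-\mu=\lambda-\mu^*$, so its contact framing is $\lambda-2\mu^*$.

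By [Ho, §4], $N^*\setminus\nu m$ is a union of two basic slices. They meet along a convex torus $S$ with two dividing curves of class $\lambda-\mu^*=-\mu$. The slice between $\partial\nu T$ and $S$ has relative Euler class dual to $\pm\mu^*$.

Let $\gamma\subset S$ be a Legendrian ruling curve in the class of the Seifert longitude $\lambda_0=\lambda+2p\mu$. It bounds a surface of genus $g$ in $T(+1)\setminus\nu m$. It meets the dividing set twice, so $\mathrm{tb}(\gamma)=-1$.

The corresponding ruling curve on $\partial\nu T$ has rotation number $r$. Crossing the basic slice changes this by $\pm\mu^*\cdot\lambda_0=\pm(2p-1)$. Therefore
$$
\mathrm{tb}(\gamma)+|\mathrm{rot}(\gamma)|\ \ge\ -1+(2p-1)-(p-2)=p\ >\ 2g-1 .
$$
This violates the Bennequin inequality for tight contact manifolds [El2]. ∎

### 3.4. The knots

Let $\overline T$ be $T$ with its orientation reversed. It has rotation number $-r$. It has the same oriented knot type as $T$, because torus knots are invertible. For $1\le j\le N$, let $J_j$ be the connected sum of $N+j$ copies of $T$ and $N-j$ copies of $\overline T$. The $J_j$ are fillable, have the same oriented knot type and tb, and satisfy $\mathrm{rot}(J_j)=2jr$.

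Connected sum with a maximal-tb right-handed trefoil changes $(\mathrm{tb},\mathrm{rot})$ by $(2,0)$. For a maximal-tb left-handed trefoil the change is $(-5,\pm1)$, according to orientation. These trefoils are fillable by (L4). Every integer vector with even coordinate sum is a nonempty sum of these three vectors. So there is a nontrivial fillable knot $E$ such that
$$
L_*=E\,\#\,P^*(J_1)\,\#\cdots\#\,P^*(J_N)
$$
has $(\mathrm{tb},\mathrm{rot})=(a,b)$. Let $M_j$ be this connected sum with the term $P^*(J_j)$ omitted, and define
$$
L_j=P(M_j)\,\#\,J_j .
$$

*Traces and classical invariants.* We have $P^*(J_j)\#M_j=L_*$. By Proposition 3.2(1), $W_{L_j}\simeq W_{L_*}$ and $L_j$ has invariants $(a,b)$. This proves (3).

*Smooth type and maximality.* By Proposition 3.2(2), the knots $P^*(J_k)$ all have the same oriented knot type and tb. The same then holds in turn for the $M_j$, the $P(M_j)$ and the $L_j$. Each $L_j$ is fillable by Proposition 3.2(3), so it maximizes tb by (L5). This proves (1).

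*The $L_j$ are distinct.* By [EH2, Theorem 3.4], an oriented Legendrian knot is a connected sum of prime Legendrian knots, uniquely up to permutations and moving stabilizations between summands. If the knot maximizes tb, no summand destabilizes. Its unordered list of prime Legendrian summands is then an invariant.

Consider the sum of the rotation numbers of the summands of type $T(-p,2)$. By Lemma 3.3, the only such summands of $L_j$ are those of $J_j$, so the sum is $2jr$. Reversing orientation changes only its sign. Since $r\ne0$, this proves (2).

*The $(+1)$-surgeries.* Each $L_j$ has $T$ as a summand, so $L_j(+1)$ is overtwisted by Lemma 3.4. Let $Z$ be the smooth $(a+1)$-trace of the common oriented knot type. By [DGS, §3], the contact structure on $L_j(+1)$ is homotopic to the field of complex tangencies of an almost complex structure on $Z\#\mathbb{CP}^2$. Its first Chern class takes the values $b$ and $3$ on the two generators.

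Since $Z\#\mathbb{CP}^2$ has the homotopy type of $S^2\vee S^2$, an almost complex structure on it is determined up to homotopy by $c_1$. Thus the $N$ contact structures are homotopic as plane fields. Being overtwisted, they are isotopic [El1]. This proves (4) and completes the proof of Theorem A. ∎

**Remark.** If one instead takes $J_j$ to be the sum of $j$ copies of $T$, the construction gives $N$ knots of pairwise *distinct* smooth types with a common Stein trace, again for every admissible $(\mathrm{tb},\mathrm{rot})$.

## 4. Proof of Theorem B

We build a Weinstein domain with two 1-handles and three 2-handles, and move one attaching circle by the Reeb flow. At infinitely many times, that circle and a second one cancel the 1-handles. The third circle then gives a knot in $S^3$, and these knots have infinitely many types.

### 4.1. A Legendrian isotopy

Let $\Sigma$ be a flat torus with an open disc removed, and let $X_0=\Sigma\times D^2=\natural^2\,S^1\times B^3$. For any Liouville form $\beta$ on $\Sigma$ and any $\rho>0$, the standard contact manifold $\partial X_0$ contains
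$$(\Sigma\times\mathbb R/\rho\mathbb Z,\ ds+\beta)$$
as the complement of a neighbourhood of the binding of the trivial open book.

A simple closed curve $e\subset\Sigma$ with $\int_e\beta=0$ has a Legendrian lift to $\Sigma\times\mathbb R$, whose contact framing is the page framing. We use the standard local model for Legendrian surgery on this lift [Av, vK]. In that model the contact form is unchanged away from the lift, and the Reeb flow passes through the surgered region and applies a Dehn twist $\tau_e$ to $\Sigma$. Fix the sign of the intersection pairing so that $\tau_e(v)=v+\langle e,v\rangle e$ on homology.

Choose oriented simple closed curves $x,z$ meeting once, with $\langle x,z\rangle=1$. Let $u$ and $y$ be simple closed curves in the classes
$$
u=x+z=\tau_x(z),\qquad y=x+2z=u+z .
$$
On homology, $\tau_y\tau_x$ sends $z\mapsto-z$ and $x\mapsto-x-4z$. Consequently
$$
(\tau_y\tau_x)^2=\tau_z^{-8}\tag{1}
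$$
up to isotopies of $\Sigma$ that may rotate its boundary.

The classes $x,y$ form a basis of $H_1(\Sigma;\mathbb R)$. After adding to $\beta$ a closed form supported in the interior, we may therefore assume $\int_x\beta=\int_y\beta=0$. For large $R$, choose Legendrian lifts in $\Sigma\times(0,R)$, again called $x$ and $y$, with $x$ entirely below $y$.

After surgery on both lifts, the Reeb flow carries $(\sigma,0)$ to $(\phi(\sigma),R)$ in time $R+h(\sigma)$. Here $\phi$ is isotopic to $\tau_y\tau_x$, and $h$ is a smooth function on $\Sigma$. Choose $\ell>1+\max|h|$ and $\rho=R+2\ell$, and put
$$
V=X_0[x\sqcup y],\qquad H=\Sigma\times[R,\rho]\cong\Sigma\times[-\ell,\ell].
$$
The handlebody $H$ is untouched by both surgeries.

**Lemma 4.1.** *Every Legendrian knot $C\subset\operatorname{int}H$ is Legendrian isotopic in $\partial V$ to a knot $C'\subset\operatorname{int}H$ that is smoothly isotopic in $H$, as an oriented framed knot, to $(\phi\times\mathrm{id})(C)$.*

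*Proof.* Let $\Phi^t$ be the Liouville flow of $\beta$. The maps $(\sigma,s)\mapsto(\Phi^{-t}\sigma,e^{-t}s)$, for $t\ge0$, are contact embeddings of $H$ in itself. So we may assume $|s|<1$ on $C$.

The time-$\rho$ Reeb flow of $\partial V$ then sends a neighbourhood of $C$ into $H$ by
$$(\sigma,s)\mapsto(\phi(\sigma),s-h(\sigma)).$$
Scaling $h$ to zero isotopes this embedding to $\phi\times\mathrm{id}$. ∎

### 4.2. A smooth model

Let $Y=\partial X_0[x]$. This is the open book $(\Sigma,\tau_x)$, a stabilization of the trivial open book with annular page. Hence $Y\cong S^1\times S^2$.

Smoothly push $y$ into a page $\Sigma\times\{s_0\}$ outside $H$. Arrange that $u$ and $z$ meet in a single point $o$, and define
$$
l_0=z\times\{s_0+\varepsilon\},\qquad l_1=u\times\{s_0-\varepsilon\},\qquad
\eta_0=\{o\}\times[s_0-\varepsilon,s_0+\varepsilon].
$$
The graph $\Theta=l_0\cup\eta_0\cup l_1$ is a spine of a thickened page. Thus $Y\setminus\Theta$ is $H$ with an open collar attached, and we identify isotopy classes of framed knots in these two spaces. Since $y$ is the oriented resolution of $u\cup z$, it is an oriented band sum of $l_0$ and $l_1$ along $\eta_0$.

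Transporting $l_0$ forward around the open book sweeps out an annulus $A$ ending at $l_1$. It satisfies $A\cap H=z\times[-\ell,\ell]$, and $l_0,l_1$ are oriented in parallel along it.

Take a proper arc in $\Sigma$ through $o$, parallel to $x$ and disjoint from the support of $\tau_x$. It sweeps out a sphere $S\subset Y$ that contains $\eta_0$ and meets $A$ in one spanning arc. In particular, $S$ is non-separating. The exterior of $A$, cut along $S$, is a ball by Alexander's theorem. So that exterior is a solid torus with a meridian disc in $S$.

We can therefore identify $Y$ with $\mathbb R/\mathbb Z\times S^2$ so that
$$
S=\{0\}\times S^2,\quad A=S^1\times\alpha,\quad l_j=S^1\times\{p_j\},\quad \eta_0=\{0\}\times\alpha_0 .
$$
Here $\alpha$ and $\alpha_0$ are arcs from $p_0$ to $p_1$ with disjoint interiors. Choose coordinates $(v,w)\in\mathbb R/\mathbb Z\times(0,1)$ on $S^2\setminus\{p_0,p_1\}$ with $\alpha_0=\{v=0\}$ and $\alpha=\{v=\frac12\}$.

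The twist of $Y\setminus(l_0\cup l_1)$ along $A$ is
$$
\psi(\theta,v,w)=(\theta+f(v),v,w),
$$
where $f:\mathbb R/\mathbb Z\to\mathbb R/\mathbb Z$ has degree one and vanishes outside a small neighbourhood of $\frac12$. It fixes $\eta_0$. On isotopy classes of framed knots in $H$ it acts as $\tau_z^{\pm1}\times\mathrm{id}$. We choose the direction of $v$ so that it acts as $\tau_z^{-1}\times\mathrm{id}$.

### 4.3. The knots

Push a thin finger out of $\alpha_0$ along the path
$$t\mapsto(v,w)=\left(t,\tfrac{1+t}{3}\right),\qquad 0\le t\le1.1 .$$
The finger goes once around the annulus, crossing first $\alpha$ and then $\alpha_0$. The resulting immersed arc $\bar\eta\subset S^2$ has exactly two double points $q_1,q_2$. They are the corners of a bigon at the fingertip. Choose a point $c$ inside this bigon and put $F=S^1\times\{c\}$.

Lift $\bar\eta$ to an embedded arc $\eta\subset Y$. Take $\theta=0$ everywhere except near the end of the finger, which rises to $\theta=\frac12$ after crossing $\alpha$ and before reaching $\alpha_0$. Retracting the finger is an isotopy from $\eta$ to $\eta_0$, which passes through $F$. Hence there is a diffeomorphism $g$ of $Y\setminus(l_0\cup l_1)$, isotopic to the identity with compact support, such that $g(\eta_0)=\eta$.

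The knot $g^{-1}(F)$ misses $\Theta$. Let $C_0\subset H$ be any Legendrian knot isotopic to it in $Y\setminus\Theta$. Let $C_i$ be obtained from $C_0$ by applying Lemma 4.1 exactly $2i$ times.

**Lemma 4.2.** *Put $n=8i$. An orientation-preserving diffeomorphism of $Y$ takes $C_i$ to $F$ and takes $y$ to an oriented band sum $y_n$ of $l_0$ and $l_1$ along $\psi^n(\eta)$. The orientation and framing induced on $F$ do not depend on $i$.*

*Proof.* By (1), the framed knot $C_i$ is isotopic in $Y\setminus\Theta$ to $\psi^ng^{-1}(F)$. The map $\psi^ng\psi^{-n}$ has compact support in $Y\setminus(l_0\cup l_1)$, so it extends to $Y$ by the identity. It takes $\eta_0$ to $\psi^n(\eta)$ and takes $\psi^ng^{-1}(F)$ to $\psi^n(F)$. Finally, $\psi$ is the identity near $F$. ∎

In particular, every $C_i$ is a core of $Y$. Let $J$ be any Legendrian representative of a nontrivial positive torus knot. By (F2), the boundary of $X_0[x\sqcup(C_i\#J)]$ is $S^3$. Let $K_i\subset(S^3,\xi_{st})$ be the Legendrian knot determined by $y$ in this boundary.

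The knots $C_i$ are all Legendrian isotopic in $\partial V$. So (F1) gives
$$
W_{K_i}\simeq V[C_i\#J]\simeq V[C_0\#J]\simeq W_{K_0}.\tag{2}
$$

### 4.4. Infinitely many knot types

Let $U=Y\setminus\nu F=S^1\times D^2$. Fix an embedding $\iota:U\to S^3$ that sends the circles $S^1\times\{pt\}$ to Hopf fibres. Then $l=\iota(l_0\cup l_1)$ is a Hopf link, and $\iota(\eta_0)$ is a vertical spanning arc.

**Lemma 4.3.** *For all large $n=8i$, the Alexander polynomial of $\iota(y_n)$ has span $4n+4$.*

*Proof.* Let $\gamma_j$ be the loop of $\bar\eta$ based at $q_j$. Both loops run back along the upper edge of the finger and then up $\alpha_0$. They are simple, they separate $p_0$ from $p_1$, and they differ by the boundary of the bigon containing $c$.

Thus, in the plane $S^2\setminus\{c\}$, one loop encloses only $p_0$ and the other only $p_1$, with opposite orientations. Viewed in $\iota(\{0\}\times D^2)$, they have linking numbers $+1$ and $-1$ with $l$, in some order. A fibre has linking number $\pm2$ with $l$.

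Fix a generic homotopy of spanning arcs from $\iota(\eta_0)$ to $\iota(\eta)$. Follow it by the homotopy from $\eta$ to $\psi^n(\eta)$ that continuously raises the part of the finger beyond $\alpha$ by $n$ in the $\theta$-direction.

This second homotopy keeps the projection $\bar\eta$ fixed, so its self-crossings lie over $q_1$ and $q_2$. There is one over each $q_j$ for each $k=1,\dots,n$, when the fingertip reaches height $k$. A small perturbation makes the crossing times distinct. The corresponding loop has class $[\gamma_j]-k[\text{fibre}]$.

The linking numbers of these loops with $l$ therefore have absolute values $2k-1$ and $2k+1$, for $1\le k\le n$. The largest, $2n+1$, occurs exactly once. For large $n$ it exceeds all values coming from the fixed first homotopy. Now apply Lemma 2.1. ∎

By Lemma 4.2 and (F2), $K_i$ is smoothly the knot $y_{8i}\subset U$ in a decomposition $S^3=U\cup E_J$ that is independent of $i$. Here $E_J$ is the exterior of $J$. The pattern has winding number two, so $\partial U$ is incompressible in the exterior of $K_i$.

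Suppose infinitely many $K_i$ have the same unoriented knot type. By the JSJ decomposition, a fixed knot exterior contains only finitely many isotopy classes of incompressible tori bounding torus knot exteriors. Hence, for some arbitrarily large $i\ne j$, an orientation-preserving diffeomorphism of $S^3$ takes $(U,y_{8i})$ to $(U,y_{8j})$.

This diffeomorphism preserves the meridian and Seifert longitude of $J$ up to a common sign. So it acts by $\pm\mathrm{id}$ on $H_1(\partial U)$, and its restriction to $U$ extends over the solid torus $S^3\setminus\iota(U)$. Then $\iota(y_{8i})$ and $\iota(y_{8j})$ are equivalent, contradicting Lemma 4.3.

Thus the $K_i$ represent infinitely many smooth knot types.

### 4.5. Classical invariants

By (2) and (F3), all the $K_i$ have the same tb and $|\mathrm{rot}|$. We compute these for $K_0$.

The map $H_1(H)\to H_1(Y\setminus(l_0\cup l_1))$ is a surjection $\mathbb Z^2\to\mathbb Z^2$, hence an isomorphism. In $Y\setminus(l_0\cup l_1)$, the knot $C_0$ is isotopic to $F$, and so to the central circle of $A$. We may therefore orient $C_0$ so that $[C_0]=z$ in $H_1(H)$.

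For a Legendrian knot $D\subset H$ in the class $z$, consider its generic projection to $\Sigma$. Let $\mathrm{wr}(D)$ be its writhe, and let $\mathrm{tn}(D)$ be its turning number in the flat trivialization of $T\Sigma$. The contact framing of $D$ is the blackboard framing. Let $D'$ be the embedded multicurve obtained by the oriented resolution of all crossings.

*Parity.* The number of components of $D'$ is congruent to $1+\mathrm{wr}(D)$ mod 2, and their total turning number is $\mathrm{tn}(D)$. Each separating component has turning number $\pm1$. Each non-separating component has turning number $0$. There is an odd number of the latter, since they are parallel and their total class is primitive. Hence
$$
\mathrm{wr}(D)+\mathrm{tn}(D)\equiv0\pmod2.\tag{3}
$$

*Chern class.* The group $H_2(V[D])$ is generated by $[y]-[x]-2[D]$. The curves $x$ and $y$ have turning number zero. By (F3), $c_1$ evaluates on this generator as $-2\,\mathrm{tn}(D)$.

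*Self-intersection.* First replace $D$, smoothly, by the page-framed curve $z$. The handles along $x$ and $z$ then give $B^4$, and the page containing $y$ is a plumbing of two positive Hopf bands with central circles $x$ and $z$.

The Seifert quadratic form $q$ of this page satisfies $q(x)=q(z)=-1$. The monodromy takes $z$ to $x+z$, so also $q(x+z)=-1$. Therefore
$$q(jx+kz)=-j^2+jk-k^2,\qquad q(y)=-3 .$$
In this case the generator has square $-4$.

In general, the square of the generator is the self-linking number of the framed cycle $y-x-2D$ in $\partial X_0$. Since $D$ has multiplicity two, resolving a crossing of sign $\epsilon$ lowers this number by $4\epsilon$. With page framings, $D'$ and $z$ give the same self-linking number, because they are homologous within a page. The square is therefore $-4+4\,\mathrm{wr}(D)$.

Now take $D=C_0\#J$. Then $\mathrm{wr}(D)=\mathrm{wr}(C_0)+\mathrm{tb}(J)+1$ and $\mathrm{tn}(D)=\mathrm{tn}(C_0)+\mathrm{rot}(J)$. By (F3),
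$$
\mathrm{tb}(K_i)=4\big(\mathrm{wr}(C_0)+\mathrm{tb}(J)\big)+1,\qquad
|\mathrm{rot}(K_i)|=2\,\big|\mathrm{tn}(C_0)+\mathrm{rot}(J)\big| .
$$

Let $a+b$ be odd. By (3), the pair $(a-\mathrm{wr}(C_0),\,b-\mathrm{tn}(C_0))$ has odd sum. It is thus realized as $(\mathrm{tb}(J),\mathrm{rot}(J))$ by a stabilization $J$ of a maximal-tb torus knot $T(2k+1,2)$ with $k$ large.

With this $J$ and suitable orientations, every $K_i$ has $(\mathrm{tb},\mathrm{rot})=(4a+1,2b)$. Together with (2) and §4.4, this proves Theorem B. ∎
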